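\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\hJ}{\widehat{\mathscr{J}}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\operatorname}
\newcommand{\Com}{\op{Com}}
\newcommand{\Diag}{\op{Diag}}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Spectral Traces and Connes' Integration beyond Regular Variation}
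\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ponge and Tian recently described traces and measurable operators in terms of eigenvalues on the weak Lorentz ideals of regularly varying functions of index $-1$. We determine the exact range in which such descriptions exist. On an arbitrary ideal of compact operators, a trace $\varphi$ is spectral if and only if it extends to the ideal generated by the geometric means of the singular values. This is also equivalent to $\varphi(AB)=\varphi(BA)$ holding whenever both sides are defined, which answers a question of Loreaux and Weiss. A positive trace is spectral if and only if it satisfies Carleman's inequality. On an arbitrary principal ideal, we represent every normalized positive trace as a limit of averages over intervals, and we characterize strong measurability. We then give necessary and sufficient conditions on the generator for strong measurability and hypermeasurability to admit eigenvalue criteria.
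\end{abstract}
\maketitle

\section{Introduction}

The goal of this paper is to determine when traces on operator ideals, and the notions of measurability attached to them in Connes' integration~\cite{Co}, can be computed from eigenvalues.

Let $g=(g_j)_{j\geq0}$ be a positive non-increasing null sequence, and let $\sL_g$ be the ideal generated by $T_g=\Diag(g)$. A trace $\varphi$ on $\sL_g$ is \emph{normalized} if $\varphi(T_g)=1$. In the terminology of Ponge--Tian~\cite{PT1,PT2}, an operator $T\in\sL_g$ is \emph{strongly measurable with integral $c$} if $\varphi(T)=c$ for all normalized positive traces. It is \emph{hypermeasurable with integral $c$} if this holds for all normalized traces.

Suppose that $g$ is non-summable and regularly varying of index $-1$. Ponge and Tian~\cite[Theorems~4.19 and~5.3]{PT2} show that the normalized positive traces are obtained by applying Banach limits to the sequence
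\begin{equation}\label{eq:PT}
 \frac{1}{2^ng_{2^n}\log2}\sum_{j\in\D_n}\lambda_j(T),\qquad \D_n:=\{j;\ 2^n-1\leq j<2^{n+1}-1\},
\end{equation}
and that $T$ is strongly measurable if and only if this sequence almost converges. The case $g_j=(j+1)^{-1}$ is due to Semenov--Sukochev--Usachev--Zanin~\cite{SSUZ}. Levitina--Usachev~\cite{LU}, building on Pietsch~\cite{Pi20}, describe the continuous traces under the weaker assumption $g(2t)/g(t)\to1/2$.

Our first aim is to remove all assumptions on $g$. In this generality a trace need not be determined by eigenvalues. Our second aim is therefore to decide which traces are, and we do so on every ideal. Together these results identify the sequences $g$ for which a spectral characterization of measurability exists.

\subsection{Strong measurability in weak Lorentz ideals}
The operators with $\mu_j(T)=\op{O}(g_j)$ form an ideal precisely when $g$ is \emph{doubling}, i.e., $g_j=\op{O}(g_{2j})$. In this case the answer is simplest.

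\begin{theoremalph}[see Corollary~\ref{cor:doubling}]
Let $g$ be doubling. An operator $T\in\sL_g$ is strongly measurable with integral $c$ if and only if
\[
 \frac{\sum_{M\leq j<N}\lambda_j(T)}{\sum_{M\leq j<N}g_j}\longrightarrow c
 \qquad\text{as}\qquad
 \frac{Mg_M+Ng_N}{\sum_{M\leq j<N}g_j}\longrightarrow0 .
\]
\end{theoremalph}

Under the assumptions of~\cite{PT2} this reduces to the almost convergence of~\eqref{eq:PT} (see~\S\ref{subsec:RV}).

\subsection{Spectral traces and Pietsch's correspondence}
A trace on an ideal $\sJ$ is \emph{spectral} if it takes the same value on any two operators of $\sJ$ that have the same non-zero eigenvalues, with the same algebraic multiplicities. The problem of finding these traces goes back to Pietsch (see~\cite[Question~1]{SZ}). Every trace is spectral if $\sJ$ is geometrically stable (Kalton~\cite{Ka}, Dykema--Kalton~\cite{DK}), and more generally if $\sJ$ is closed under logarithmic submajorization (Sukochev--Zanin~\cite{SZ}). A non-spectral trace is constructed in~\cite{DK}.

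A trace has the \emph{commutator property} if $\varphi(AB)=\varphi(BA)$ for all bounded $A,B$ such that $AB$ and $BA$ are in $\sJ$. Spectral traces have this property. Loreaux and Weiss~\cite{LW} asked whether all traces have it and, if not, which ones do.

We regard sequences as step functions, and we denote the geometric mean of a function $f$ by
\[
 \Gamma f(t):=\exp\Big(\frac1t\int_0^t\log f(s)\,ds\Big).
\]
The \emph{geometric envelope} $\hJ$ of $\sJ$ consists of the operators $T$ with $\mu(T)\leq\Gamma\mu(A)$ for some $A\in\sJ$.

\begin{theoremalph}[see Theorem~\ref{thm:spectral}]
For a trace $\varphi$ on any ideal $\sJ$, the following are equivalent.
\begin{enumerate}
 \item[(i)] $\varphi$ is spectral.
 \item[(ii)] $\varphi$ vanishes on the quasinilpotent operators of $\sJ$.
 \item[(iii)] $\varphi$ has the commutator property.
 \item[(iv)] $\varphi$ extends to a trace on $\hJ$.
 \item[(v)] $\varphi(T)=\theta\big(\{\sum_{j\in\D_n}\lambda_j(T)\}_{n\geq0}\big)$ for a shift-invariant linear functional $\theta$ on the Pietsch sequence space of $\hJ$.
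\end{enumerate}
\end{theoremalph}

In particular, all traces on $\sL_g$ are spectral if and only if, for some $m\geq1$,
\begin{equation}\label{eq:S}
 \inf_{s>0}\Big\{s\,\Gamma g(s)+\Big|\int_s^tg\Big|\Big\}\leq mt\,g(t/m)\qquad\text{for all } t>0 .
\end{equation}
This is also the exact condition for hypermeasurability with a given integral to be determined by eigenvalues (see Corollary~\ref{cor:hyper}).

\subsection{Carleman's inequality}
By~\cite[Theorem~10]{SZ}, a positive trace is spectral if and only if it is monotone for logarithmic submajorization. We obtain a different criterion. On a principal ideal it only has to be tested on the generator.

\begin{theoremalph}[see Theorem~\ref{thm:Carleman}]
A positive trace $\varphi$ on any ideal $\sJ$ is spectral if and only if, for all positive $A,B\in\sJ$,
\[
 \Big(\mu_j(B)\leq\big(\mu_0(A)\cdots\mu_j(A)\big)^{\frac1{j+1}}\ \text{ for all } j\Big)
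 \ \Longrightarrow\ \varphi(B)\leq e\,\varphi(A).
\]
\end{theoremalph}

\subsection{Strong measurability in arbitrary principal ideals}
Let $h$ be $g$ or $\Gamma g$. We say that intervals $I_k=[M_k,N_k)$ with integer endpoints form an \emph{$h$-F{\o}lner sequence} if
\begin{equation}\label{eq:Folner}
 M_kh(M_k/m)+N_kh(N_k/m)=\op{o}\Big(\int_{I_k}g\Big)\qquad\text{for every } m\geq1 .
\end{equation}
Set $\av{f}_I=\int_If\big/\int_Ig$. Every normalized positive trace on $\sL_g$ is a generalized limit of such averages (see Theorem~\ref{thm:windows}). This leads to our main result on measurability.

\begin{theoremalph}[see Theorems~\ref{thm:range} and~\ref{thm:strong}]
Let $g$ be any positive non-increasing null sequence.
\begin{enumerate}
 \item An operator $T\in\sL_g$ is strongly measurable with integral $c$ if and only if we have $\av{\lambda(\Re T)+i\lambda(\Im T)}_{I_k}\to c$ along every $g$-F{\o}lner sequence.
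 \item Suppose that, for every $K\geq1$ and every $g$-F{\o}lner sequence,
 \begin{equation}\label{eq:C}
  \limsup_{k\to\infty}\av{\min(\Gamma g,Kg)}_{I_k}\leq e .
 \end{equation}
 Then $T$ is strongly measurable with integral $c$ if and only if $\av{\lambda(T)}_{I_k}\to c$ along every $\Gamma g$-F{\o}lner sequence.
 \item If~\eqref{eq:C} fails, then $\sL_g$ contains a quasinilpotent operator which is not strongly measurable. In this case strong measurability has no spectral characterization.
\end{enumerate}
\end{theoremalph}

Both cases occur. For instance, let $p>1$ and put $g_j=\exp(-k^p)$ for $(k-1)!\leq j<k!$. Then strong measurability in $\sL_g$ is determined by eigenvalues if and only if $p<2$ (see Example~\ref{ex:p}).

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation and states the results that we quote. Section~\ref{sec:spectral} treats spectral traces and hypermeasurability. Section~\ref{sec:positive} describes the positive traces on principal ideals, and Section~\ref{sec:Carleman} deals with Carleman's inequality. Strong measurability is characterized in Section~\ref{sec:strong}. Examples are given in Section~\ref{sec:examples}.

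\section{Preliminaries}\label{sec:prelim}
This section gathers the known facts on traces that our proofs rely on. A general reference is~\cite{LSZ}.

\subsection{Ideals and traces}
We fix a separable infinite-dimensional Hilbert space $\sH$. By an \emph{ideal} we mean a two-sided ideal $\sJ$ of $\sL(\sH)$ that consists of compact operators and contains one of infinite rank. The span of the commutators $[A,T]$, with $A\in\sL(\sH)$ and $T\in\sJ$, is denoted $\Com(\sJ)$. A \emph{trace} is a linear functional on $\sJ$ that vanishes on $\Com(\sJ)$.

We write $\mu(T)$ for the singular value sequence of $T$, and $\lambda(T)$ for an eigenvalue sequence. The latter is counted with algebraic multiplicity, ordered by non-increasing modulus, and completed by zeros if necessary.

Operators on other separable Hilbert spaces are transferred to $\sH$ by an isometric embedding. Neither membership in $\sJ$ nor the value of a trace depends on the embedding. If $x$ is a countable family of scalars with $\Diag(x)\in\sJ$, we abbreviate $\varphi(\Diag(x))$ to $\varphi(x)$.

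A sequence $x$ is identified with the function $x(t)=x_{\lfloor t\rfloor}$ on $[0,\infty)$, and $D_cf(t):=f(t/c)$ for $c>0$. Let $E(\sJ)$ be the space of Borel functions $f$ such that $|f|\leq\mu(A)$ for some $A\in\sJ$. It is invariant under every $D_c$. We set
\[
 E_0(\sJ):=\Big\{f\in E(\sJ);\ \Big(t\mapsto\frac1t\int_0^tf\Big)\in E(\sJ)\Big\}.
\]
For $f\in E(\sJ)$ to be in $E_0(\sJ)$, it suffices that $|\int_0^Nf|\leq N\mu_N(A)$ for some $A\in\sJ$ and all $N=2^n-1$. Indeed, every interval $[t,3t]$ with $t\geq1$ contains such an $N$.

\subsection{The commutator space and Pietsch's correspondence}
For $T\in\sJ$ we put
\[
 \sigma(T):=\lambda(\Re T)+i\lambda(\Im T)\in E(\sJ).
\]

\begin{proposition}[\cite{DFWW,Ka}]\label{prop:DFWW}
For a sequence $x\in E(\sJ)$, we have $\Diag(x)\in\Com(\sJ)$ if and only if $x\in E_0(\sJ)$. Moreover, $T-\Diag(\sigma(T))\in\Com(\sJ)$ for all $T\in\sJ$. Thus $\sigma$ and $\Diag$ induce mutually inverse linear isomorphisms between $\sJ/\Com(\sJ)$ and the space of sequences in $E(\sJ)$ modulo $E_0(\sJ)$.
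\end{proposition}
\begin{proof}
By~\cite[Theorem~5.6]{DFWW} and~\cite[Theorem~3.1]{Ka}, a normal operator $T\in\sJ$ is in $\Com(\sJ)$ if and only if $\lambda(T)\in E_0(\sJ)$. Let $|x|\leq\mu(A)$. Each entry of modulus greater than $\mu_N(A)$ is among the first $N$ terms of both $x$ and $\lambda(\Diag(x))$. The sums of these $N$ terms thus differ by at most $2N\mu_N(A)$, which gives the first assertion. The second follows by diagonalizing $\Re T$ and $\Im T$.
\end{proof}

For a sequence $x$ put $\beta(x)_n=\sum_{j\in\D_n}x_j$. The \emph{Pietsch sequence space} $\fs(\sJ)$ is the image under $\beta$ of the sequences in $E(\sJ)$. It is invariant under the shift $Sy=(0,y_0,y_1,\ldots)$, and $x\in E_0(\sJ)$ if and only if $\beta(x)\in(1-S)\fs(\sJ)$. This yields Pietsch's correspondence~\cite{Pi17}: the formula
\begin{equation}\label{eq:Pietsch}
 \varphi(T)=\theta\big(\beta(\sigma(T))\big)
\end{equation}
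is a bijection between the traces $\varphi$ on $\sJ$ and the shift-invariant linear functionals $\theta$ on $\fs(\sJ)$.

\subsection{Geometric means}
Let $f\geq0$ be bounded and non-increasing, and set $\Gamma f(0)=f(0)$. Then $\Gamma f$ is non-increasing and $\Gamma f\geq f$. The map $\Gamma$ preserves order, and it commutes with dilations and positive scalars. For a sequence we have $\Gamma f(N)=(f_0\cdots f_{N-1})^{1/N}$, and the sequence $\hat f_j=\Gamma f(j+1)$ satisfies $\hat f\leq\Gamma f\leq D_2\hat f$. We will use the integral form of Carleman's inequality~\cite[Theorem~335]{HLP},
\begin{equation}\label{eq:Knopp}
 \int_0^N\Gamma f\leq e\int_0^Nf,\qquad 0<N\leq\infty .
\end{equation}

These properties show that $\hJ$ is an ideal containing $\sJ$, and that $E(\hJ)$ consists of the functions dominated by some $\Gamma\mu(A)$ with $A\in\sJ$. The ideal $\sJ$ is \emph{geometrically stable} if $\hJ=\sJ$. We denote the geometric envelope of $\sL_g$ by $\sL_{\Gamma g}$. For $h=g$ and for $h=\Gamma g$ we then have
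\[
 E(\sL_h)=\{f;\ |f|\leq mD_mh\ \text{for some integer } m\geq1\}.
\]

\begin{proposition}[\cite{SZ}]\label{prop:SZ}
If $T\in\sJ$, then $\lambda(T)-\sigma(T)\in E_0(\hJ)$.
\end{proposition}
\begin{proof}
Consider the operators $B$ for which there is $A\in\sJ$ with $\prod_{j\leq n}\mu_j(B)\leq\prod_{j\leq n}\mu_j(A)$ for all $n$. By~\cite[Theorem~8 and~\S5]{SZ} they form an ideal which contains $\Diag(\lambda(T))$, and every trace on this ideal satisfies $\varphi(T)=\varphi(\lambda(T))$. This ideal is contained in $\hJ$, so $T-\Diag(\lambda(T))\in\Com(\hJ)$. Now apply Proposition~\ref{prop:DFWW} to $\hJ$.
\end{proof}

\section{Spectral Traces and Pietsch's Correspondence}\label{sec:spectral}
In this section we characterize the spectral traces on an arbitrary ideal $\sJ$. The idea is that a singular value $w$ lets us merge $L$ diagonal entries of size at most $4^{-L}w$ into a single entry, without changing the value of a spectral trace. The geometric mean measures how many such merges are available.

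\subsection{Merging diagonal entries}
We start with a quantitative form of the classical reduction to a companion matrix. Let $\xi_1,\ldots,\xi_L$ be the standard basis of $\C^L$.

\begin{lemma}\label{lem:block}
Let $w_1\geq\cdots\geq w_L>0$ and $|x_k|\leq w_k$. Define $W\xi_1=0$ and $W\xi_k=w_k\xi_{k-1}$ for $k\geq2$, and put $T=\Diag(x)+W$. There is an invertible matrix $X$ with $\|X^{\pm1}\|\leq2^L$ such that
\[
 R:=XTX^{-1}-W\qquad\text{and}\qquad R':=T-X^{-1}WX
\]
both vanish on $\xi_2,\ldots,\xi_L$.
\end{lemma}
\begin{proof}
In the quotient of $\C[z]$ by $\prod_{j=1}^L(z-x_j)$, consider the two bases
\[
 u_k=w_1\cdots w_k\prod_{j>k}(z-x_j),\qquad v_k=w_1\cdots w_k\,z^{L-k},\qquad 1\leq k\leq L,
\]
and write $u_k=\sum_lX_{lk}v_l$. Multiplication by $z$ has matrix $T$ in the first basis, and hence matrix $XTX^{-1}$ in the second. Since $zv_k=w_kv_{k-1}$ for $k\geq2$, the matrix $R$ vanishes on $\xi_2,\ldots,\xi_L$. So does $R'=X^{-1}RX$, because $X$ is lower triangular.

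Let $\mathsf{e}_r$ and $\mathsf{h}_r$ be the elementary and complete symmetric polynomials. By expanding $u_k$, and by Newton's interpolation formula at the nodes $x_L,x_{L-1},\ldots$, we find for $l\geq k$ that
\[
 X_{lk}=(-1)^{l-k}\,\frac{\mathsf{e}_{l-k}(x_{k+1},\ldots,x_L)}{w_{k+1}\cdots w_l},\qquad
 (X^{-1})_{lk}=\frac{\mathsf{h}_{l-k}(x_l,\ldots,x_L)}{w_{k+1}\cdots w_l}.
\]
Each numerator is a sum of $\binom{L-k}{l-k}$ monomials of modulus at most $w_{k+1}\cdots w_l$. The moduli of the entries of either matrix therefore add up to at most $\sum_k2^{L-k}<2^L$.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $\varphi$ be a trace on $\sJ$ which vanishes on quasinilpotent operators or has the commutator property. Let $(w_i)_{i\in\Omega}$ be a countable family of positive numbers with $\Diag(w)\in\sJ$. Let $G_i\subset\Omega$, $i\in\Omega$, be pairwise disjoint finite sets, possibly empty, such that
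\begin{equation}\label{eq:merge}
 w_j\leq4^{-|G_i|}w_i\qquad\text{for all } j\in G_i .
\end{equation}
Put $Z=\bigcup G_i$. If $s=\op{O}(w)$ and $s'_i:=\sum_{j\in G_i}s_j$, then $\varphi(s\one_Z)=\varphi(s')$.
\end{lemma}
\begin{proof}
We may assume that $|s|\leq w$. Order each non-empty $G_i$ so that $w$ is non-increasing, and apply Lemma~\ref{lem:block} to the restrictions of $w$ and $s$. This gives matrices $W_i,T_i,X_i,R_i,R_i'$. Let $W,T,R,R'$ be the corresponding direct sums on $\ell_2(Z)$.

The operator $W$ is in $\sJ$ and is unitarily equivalent to $-W$. Hence $\varphi(W)=0$ and $\varphi(T)=\varphi(s\one_Z)$. By~\eqref{eq:merge}, the matrices $R_i$ and $R_i'$ have norm at most $3w_i$. They have rank at most one, so $R,R'\in\sJ$. Only their first columns are non-zero, and their $(1,1)$-entries equal their trace $s_i'$. Changing the sign of the first basis vector in each block changes the sign of the off-diagonal parts of $R$ and $R'$. It follows that $\varphi(R)=\varphi(R')=\varphi(s')$.

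The operator $T-R'=\bigoplus X_i^{-1}W_iX_i$ is in $\sJ$ and has no non-zero eigenvalue, so it is quasinilpotent. This proves the lemma under the first assumption on $\varphi$. For the second, put
\[
 A=\bigoplus2^{-|G_i|}X_i^{-1},\qquad B=\bigoplus2^{|G_i|}X_iT_i .
\]
Then $\|A\|\leq1$ and $\|B\|\leq2\sup w_i$. We have $AB=T$ and $BA=W+R$, and so $\varphi(T)=\varphi(R)$.
\end{proof}

The next lemma supplies sets $G_i$ wherever the geometric mean is large.

\begin{lemma}\label{lem:group}
Let $w=(w_j)_{0\leq j<n}$, $n\leq\infty$, be positive and non-increasing, and let $\kappa\geq5$ be an integer. Let $Z$ be a set of indices $j\geq1$ such that $\Gamma w(j)>4^\kappa w_j$. Then $Z$ is a disjoint union of finite, possibly empty, sets $G_i\subset(i,n)$ which satisfy~\eqref{eq:merge} and
\begin{equation}\label{eq:group}
 \sum_{j\in G_i}w_j\leq2^{3-\kappa}w_i .
\end{equation}
\end{lemma}
\begin{proof}
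Suppose that $G_0,\ldots,G_{i-1}$ have been chosen and do not exhaust $Z$. Let $j_i$ be the least remaining element, and put $L_i=\lfloor\log_4(w_i/w_{j_i})\rfloor$. Let $G_i$ consist of the $L_i$ least remaining elements, or of all of them if fewer are left. We prove by induction that $L_i\geq\kappa-3\geq2$.

The induction hypothesis gives $j_l>L_0+\cdots+L_{l-1}\geq2l$ for $l\leq i$. Put $d_p=\log_4(w_{p-1}/w_p)\geq0$. For $1\leq p\leq i$, at least $p/2$ indices $l$ satisfy $l<p\leq2l+1$. Therefore
\[
 \sum_{p\leq i}p\,d_p\leq2\sum_{l<i}\ \sum_{l<p\leq j_l}d_p\leq2\sum_{l<i}(L_l+1)\leq3j_i .
\]
Since $j_i\in Z$, we deduce that
\[
 \kappa j_i<\sum_{l<j_i}\log_4\frac{w_l}{w_{j_i}}=\sum_{p\leq j_i}p\,d_p\leq3j_i+j_i\log_4\frac{w_i}{w_{j_i}} .
\]
Thus $L_i\geq\kappa-3$. For $j\in G_i$ we have $w_j\leq4^{-L_i}w_i$. This gives~\eqref{eq:merge}, and also~\eqref{eq:group} because $L_i4^{-L_i}\leq2^{-L_i}$.
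\end{proof}

\subsection{Characterization of spectral traces}
The following is the main step.

\begin{proposition}\label{prop:main}
Let $\varphi$ be a trace on $\sJ$ which vanishes on quasinilpotent operators or has the commutator property. Then $\varphi$ vanishes on $\sJ\cap\Com(\hJ)$.
\end{proposition}
\begin{proof}
Let $T\in\sJ\cap\Com(\hJ)$, and put $x=\sigma(T)$ and $F(N)=\sum_{j<N}x_j$. By Proposition~\ref{prop:DFWW} we have $\varphi(T)=\varphi(x)$, and there is a positive non-increasing sequence $\mu\in E(\sJ)$ such that
\[
 |x|\leq\mu\qquad\text{and}\qquad|F(N)|\leq N\,\Gamma\mu(N)\quad\text{for all } N\geq1 .
\]

\emph{Step 1: cutting $x$ into pieces.} Put $C=4^{10}$, and call $N$ \emph{regular} if $\Gamma\mu(N)\leq C\mu_{N-1}$. The integer $a_0=1$ is regular. Let $a_{k+1}$ be the least regular integer $\geq2a_k$. If there is none, we put $a_{k+1}=\infty$ and stop. Let $z^k=a_k^{-1}F(a_k)\one_{[0,a_k)}$, with $z^{k+1}=0$ if $a_{k+1}=\infty$. On the index set $\Omega_k=[0,a_{k+1})$ we define
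\[
 w^k_j=\min(\mu_j,\mu_{a_k-1}),\qquad x^k=x\one_{[a_k,a_{k+1})}+z^k-z^{k+1}.
\]
Regularity gives $|z^k|,|z^{k+1}|\leq Cw^k$, and so $|x^k|\leq2Cw^k$.

The family $w=\bigoplus_kw^k$ consists of the $\mu_j$, $j\geq1$, together with $a_k$ copies of $\mu_{a_k-1}$ for each $k$. Since $a_0+\cdots+a_k<2a_k$, these copies form a sequence dominated by $D_2\mu$. Hence $\Diag(w)\in\sJ$. As $z^0$ is the single entry $x_0$, we get
\begin{equation}\label{eq:cut}
 \varphi\Big(\bigoplus_kx^k\Big)=\varphi(x\one_{[1,\infty)})+\varphi\Big(\bigoplus_{k\geq0}z^k\Big)-\varphi\Big(\bigoplus_{k\geq1}z^k\Big)=\varphi(x).
\end{equation}

\emph{Step 2: merging within each piece.} Let $Z_k=[2a_k,a_{k+1})$. If $j\in Z_k$, then $j$ is not regular while $a_k$ is. Therefore
\[
 w^k_0\cdots w^k_{j-1}\geq C^{-a_k}\mu_0\cdots\mu_{j-1}>C^{j-a_k}\mu_j^{\,j}\geq(4^5w^k_j)^j .
\]
So Lemma~\ref{lem:group} applies to $w^k$ and $Z_k$ with $\kappa=5$. Call the elements of the resulting set $G_i$ the children of $i$. A child is larger than its parent, so $\Omega_k$ becomes a forest whose roots are the indices in $[0,2a_k)$. By~\eqref{eq:group}, the $d$-th generation below $i$ has total weight at most $4^{-d}w_i^k$. Let $s^k_i$ be the sum of $x^k$ over $i$ and all its descendants. Then
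\[
 |s_i^k|\leq3Cw_i^k,\qquad x_i^k=s_i^k-\sum_{j\in G_i}s_j^k .
\]
We apply Lemma~\ref{lem:merge} on the disjoint union of the sets $\Omega_k$. In view of~\eqref{eq:cut} this gives
\[
 \varphi(x)=\varphi(r),\qquad\text{where}\quad r:=\bigoplus_k\,(s^k_i)_{0\leq i<2a_k}.
\]

\emph{Step 3: the roots.} The sum of $s^k$ over the roots equals the sum of $x^k$ over $\Omega_k$. If $a_{k+1}<\infty$, this is $0$ by construction. If $a_{k+1}=\infty$, then $w^k$ is summable, because there are finitely many roots. Hence so is $\mu$, and $\Gamma\mu$ is integrable by~\eqref{eq:Knopp}. As $\Gamma\mu$ is non-increasing, $N\Gamma\mu(N)\to0$. The sum of $x^k$ is then $\lim F(N)=0$ in this case too.

List the blocks of $r$ one after the other. A position $j$ in the $k$-th block satisfies $j<4a_k$, and the entries of this block are at most $3C\mu_{a_k-1}\leq3C\mu(j/4)$ in modulus. Each block has sum zero, so $|r_0+\cdots+r_j|\leq3C(j+1)\mu(j/4)$. Thus $r\in E_0(\sJ)$, and $\varphi(r)=0$ by Proposition~\ref{prop:DFWW}.
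\end{proof}

\begin{theorem}\label{thm:spectral}
For a trace $\varphi$ on an ideal $\sJ$, the following are equivalent.
\begin{enumerate}
 \item[(i)] $\varphi$ is spectral.
 \item[(ii)] $\varphi$ vanishes on the quasinilpotent operators of $\sJ$.
 \item[(iii)] $\varphi$ has the commutator property.
 \item[(iv)] $\varphi$ extends to a trace on $\hJ$.
 \item[(v)] There is a shift-invariant linear functional $\theta$ on $\fs(\hJ)$ such that $\varphi(T)=\theta(\beta(\lambda(T)))$ for all $T\in\sJ$.
\end{enumerate}
Conversely, for every shift-invariant $\theta$ the formula in~(v) defines a spectral trace on $\sJ$.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). It also implies (iii), since $AB$ and $BA$ have the same non-zero eigenvalues with the same algebraic multiplicities. If (ii) or (iii) holds, then $\varphi$ vanishes on $\sJ\cap\Com(\hJ)$ by Proposition~\ref{prop:main}. It thus has a linear extension to $\hJ$ that vanishes on $\Com(\hJ)$, which is~(iv).

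The traces on $\hJ$ are the functionals~\eqref{eq:Pietsch}. For $T\in\sJ$, Proposition~\ref{prop:SZ} allows us to replace $\sigma(T)$ by $\lambda(T)$ in that formula. This proves (iv)$\Rightarrow$(v) and the last assertion. Finally, (v) implies~(i).
\end{proof}

\begin{remark}
The closest earlier argument is~\cite[Lemma~1.4]{DK}. It uses Horn's theorem to produce triangular operators in $\Com(\sJ)$ with a prescribed diagonal. Combined with the estimates of~\cite{SZ}, it offers another route to (ii)$\Rightarrow$(iv), although neither paper states this implication. We do not see how to obtain (iii)$\Rightarrow$(iv) in that way.
\end{remark}

\begin{remark}
The functional $\theta$ acts on the dyadic sums themselves. Dividing these by $2^ng(2^n)$, as in~\cite[Theorem~4.14]{PT2}, turns the shift into a weighted shift. Discontinuous functionals detect the difference, as Levitina--Usachev~\cite[\S3]{LU} pointed out. For example, let $g(t)=(t+1)^{-1}\log(t+2)$. The operator $\Diag((j+1)^{-1})$ is in $\Com(\sL_g)$, but its divided dyadic sums are asymptotic to $1/n$, and so they are not in $(1-S)\ell_\infty$. That theorem should therefore be restricted to continuous functionals. The results of~\cite{PT2} on positive traces and measurability are not affected.
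\end{remark}

\subsection{Ideals on which all traces are spectral}
For a non-increasing null sequence $\mu\geq0$, set
\[
 \Phi_\mu(t):=\inf_{s>0}\Big\{s\,\Gamma\mu(s)+\Big|\int_s^t\mu\Big|\Big\}.
\]
An infimum of this type already occurs in the counterexample of Dykema--Kalton~\cite[Examples~1.5]{DK}.

\begin{corollary}\label{cor:all}
Every trace on $\sJ$ is spectral if and only if $t^{-1}\Phi_{\mu(A)}(t)$ is in $E(\sJ)$ for every $A\in\sJ$. For $\sJ=\sL_g$ this is equivalent to~\eqref{eq:S}.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:spectral}, all traces are spectral if and only if $\sJ\cap\Com(\hJ)=\Com(\sJ)$. This means that each sequence $x\in E(\sJ)\cap E_0(\hJ)$ is in $E_0(\sJ)$. For such an $x$ there is $\mu=\mu(A)$, $A\in\sJ$, with $|x|\leq\mu$ and $|\int_0^sx|\leq s\Gamma\mu(s)$ for all $s$. Then $|\int_0^tx|\leq\Phi_\mu(t)$, so the condition is sufficient.

Conversely, we have $0\leq\Phi_\mu(t)\leq t\Gamma\mu(t)$ and $|\Phi_\mu(t)-\Phi_\mu(s)|\leq|\int_s^t\mu|$. Thus $x_j=\Phi_\mu(j+1)-\Phi_\mu(j)$ defines a sequence in $E(\sJ)\cap E_0(\hJ)$ with $|\Phi_\mu(t)-\int_0^tx|\leq2t\mu(t)$. Hence the condition is necessary. The last assertion holds because $\Phi_\mu$ is monotone in $\mu$ and $\Phi_{mD_mg}=m^2D_m\Phi_g$.
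\end{proof}

We can now give the full range of the hypermeasurability criterion~\cite[Theorem~3.5]{PT2}.

\begin{corollary}\label{cor:hyper}
Suppose that $\sL_g$ has a normalized trace. If~\eqref{eq:S} holds, then $T\in\sL_g$ is hypermeasurable with integral $c$ if and only if
\[
 \sum_{j<N}\big(\lambda_j(T)-cg_j\big)=\op{O}\big(N\,\Gamma g(N/m)\big)\qquad\text{for some } m\geq1 .
\]
If~\eqref{eq:S} fails, then some quasinilpotent operator in $\sL_g$ is not hypermeasurable with integral $0$.
\end{corollary}
\begin{proof}
The normalized traces span the space of all traces. So $T$ is hypermeasurable with integral $c$ if and only if $T-cT_g\in\Com(\sL_g)$. By Propositions~\ref{prop:DFWW} and~\ref{prop:SZ}, the displayed estimate says that $T-cT_g\in\Com(\sL_{\Gamma g})$. Both claims now follow from Theorem~\ref{thm:spectral} and Corollary~\ref{cor:all}.
\end{proof}

\section{Positive Traces on Principal Ideals}\label{sec:positive}
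In this section we describe all positive traces on $\sL_g$, with no assumption on $g$. Singular traces on principal ideals were constructed in~\cite{Va,AGPS}. Our description is modelled on the formulas of Lorentz~\cite{Lo} and Sucheston~\cite{Su} for Banach limits. Sums over intervals also underlie the uniform submajorization of Kalton--Sukochev~\cite{KS}, to which Lemma~\ref{lem:order} is closely related.

Since $\varphi(mD_mg)=m^2\varphi(g)$, every non-zero positive trace on $\sL_g$ is a multiple of a normalized one. Below, $h$ stands for either $g$ or $\Gamma g$.

\subsection{Averages over windows}
A \emph{window} is an interval $I=[M,N)$ with integers $0\leq M<N$. For an integer $m\geq1$ we set
\[
 \partial_m^hI:=Mh(M/m)+Nh(N/m),\qquad \sF_m^h:=\Big\{I;\ m\,\partial_m^hI\leq\int_Ig\Big\}.
\]
The sets $\sF_m^h$ decrease with $m$, and $\sF_m^{\Gamma g}\subseteq\sF_m^g$. A sequence of windows is $h$-F{\o}lner in the sense of~\eqref{eq:Folner} if and only if it is eventually in each $\sF_m^h$.

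Consider the functions $I\mapsto a_I$ that are bounded on some $\sF_m^h$. For real $a$ put
\[
 p_h(a):=\inf_m\ \sup_{I\in\sF_m^h}a_I .
\]
An \emph{$h$-limit} is a linear functional $\omega$ on these functions such that $\omega(a)\leq p_h(a)$ for all real $a$. The limit along a free ultrafilter on an $h$-F{\o}lner sequence is an example. Every $\Gamma g$-limit restricts to a $g$-limit.

We call a linear functional $\ell$ on $E(\sL_g)$ \emph{homogeneous} if it is positive and $\ell(D_cf)=c\,\ell(f)$ for all $f$ and all $c>0$.

\begin{lemma}\label{lem:averages}
Let $\omega$ be an $h$-limit. Then $\ell_\omega(f):=\omega(\av f)$ defines a homogeneous functional on $E(\sL_g)$ with $\ell_\omega(g)=1$. Moreover, $\omega(\av f)=0$ for all $f\in E_0(\sL_h)$.
\end{lemma}
\begin{proof}
Let $|f|\leq qD_qg$ and $I=[M,N)$. Then
\begin{equation}\label{eq:bounded}
 \int_I|f|\leq q^2\int_{M/q}^{N/q}g\leq q^2\Big(\int_Ig+\partial_q^hI\Big),
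\end{equation}
so $\av f$ is bounded on $\sF_q^h$. For $c\geq1$ and $m\geq cq$ we have
\[
 \Big|\int_I(D_cf-cf)\Big|=c\,\Big|\int_{M/c}^Mf-\int_{N/c}^Nf\Big|\leq cq\,\partial_m^hI .
\]
Thus $|\av{D_cf-cf}|\leq cq/m$ on $\sF_m^h$. This gives homogeneity for $c\geq1$, and hence for all $c>0$. If $f\in E_0(\sL_h)$, then $|\int_If|\leq q\,\partial_q^hI$ for some $q$ and all $I$. So $|\av f|\leq q/m$ on $\sF_m^h$ for $m\geq q$.
\end{proof}

\subsection{Representation of positive traces}

\begin{lemma}\label{lem:order}
Let $u\in E(\sL_h)$ be a real sequence such that $\int_Iu\leq m\,\partial_m^hI$ for some $m$ and all windows $I$. Then $\psi(u)\leq0$ for every positive trace $\psi$ on $\sL_h$.
\end{lemma}
\begin{proof}
Put $N_n=2^n-1$, $U_n=\int_0^{N_n}u$ and $b_n=mN_nh(N_n/m)$. By assumption, $U_n-U_l\leq b_l+b_n$ for $l\leq n$. The sequence $V_n=\min_{l\leq n}(U_l+b_l)$ is therefore non-increasing and satisfies $|U_n-V_n|\leq b_n$ and $V_0=0$. Define
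\[
 v_j=u_j+2^{-n}(V_n-V_{n+1})\qquad\text{for } j\in\D_n .
\]
We have $0\leq V_n-V_{n+1}\leq|U_{n+1}-U_n|+b_n+b_{n+1}$, so $v\geq u$ and $v\in E(\sL_h)$. Moreover $\int_0^{N_n}v=U_n-V_n$, so $v\in E_0(\sL_h)$. Proposition~\ref{prop:DFWW} gives $\psi(u)\leq\psi(v)=0$.
\end{proof}

\begin{proposition}\label{prop:represent}
Let $\psi$ be a positive trace on $\sL_h$ with $\psi(T_g)=1$. Then there is an $h$-limit $\omega$ such that $\psi(x)=\ell_\omega(x)$ for all sequences $x\in E(\sL_g)$.
\end{proposition}
\begin{proof}
Let $x$ be a real sequence with $|x|\leq qD_qg$. Suppose that $\av x\leq c$ on $\sF_m^h$ for some $m\geq q$. If $I\in\sF_m^h$, then $\int_I(x-cg)\leq0$. If $I\notin\sF_m^h$, then $\int_Ig<m\,\partial_m^hI$, and~\eqref{eq:bounded} gives
\[
 \int_I(x-cg)\leq\big((q^2+|c|)m+q^2\big)\,\partial_m^hI .
\]
Lemma~\ref{lem:order}, applied with a larger value of $m$, yields $\psi(x)\leq c$.

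It follows that no $\sF_m^h$ is empty, since $c$ would otherwise be arbitrary, and that $\psi(x)\leq p_h(\av x)$. The map $x\mapsto\av x$ is linear and injective, and $p_h$ is finite and sublinear. By the Hahn--Banach theorem, $\av x\mapsto\psi(x)$ extends to a real linear functional dominated by $p_h$. Its complexification is the required $h$-limit.
\end{proof}

\begin{theorem}\label{thm:windows}
The normalized positive traces on $\sL_g$ are precisely the functionals
\[
 \varphi_\omega(T):=\omega\big(\av{\sigma(T)}\big),\qquad T\in\sL_g,
\]
where $\omega$ is a $g$-limit. The trace $\varphi_\omega$ agrees with $\ell_\omega$ on sequences. In particular, a normalized positive trace exists if and only if there is a $g$-F{\o}lner sequence.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:averages} and Proposition~\ref{prop:DFWW}, $\varphi_\omega$ is a normalized trace that agrees with $\ell_\omega$ on sequences. It is positive because $\sigma(T)=\mu(T)$ for $T\geq0$. The converse is Proposition~\ref{prop:represent} with $h=g$.
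\end{proof}

\section{Carleman's Inequality for Positive Traces}\label{sec:Carleman}
In this section we characterize the spectral positive traces. The link between spectrality and Carleman's inequality is the following tail condition on a homogeneous functional:
\begin{equation}\label{eq:tail}
 \lim_{K\to\infty}(\log K)\,\ell\big(g\one_{\{\Gamma g>Kg\}}\big)=0 .
\end{equation}

\begin{lemma}\label{lem:tail}
Let $\varphi$ be a positive trace on $\sL_g$ that vanishes on quasinilpotent operators. Every homogeneous functional $\ell$ that agrees with $\varphi$ on sequences satisfies~\eqref{eq:tail}.
\end{lemma}
\begin{proof}
For an integer $\kappa\geq5$, let $Z=\{j\geq1;\ \Gamma g(j)>4^\kappa g_j\}$. If $\Gamma g(t)>4^\kappa g(t)$, then $\lfloor t\rfloor\in Z$. Lemmas~\ref{lem:group} and~\ref{lem:merge}, with $s=w=g$, give
\[
 \ell\big(g\one_{\{\Gamma g>4^\kappa g\}}\big)\leq\varphi(g\one_Z)\leq2^{3-\kappa}\varphi(g),
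\]
and~\eqref{eq:tail} follows.
\end{proof}

\begin{lemma}\label{lem:Carleman}
Let $\ell$ be a homogeneous functional satisfying~\eqref{eq:tail}. Let $f,u\in E(\sL_g)$, where $f\geq0$ is non-increasing and $0\leq u\leq\Gamma f$. Then $\ell(u)\leq e\,\ell(f)$.
\end{lemma}
\begin{proof}
We truncate Knopp's classical proof of~\eqref{eq:Knopp}. Condition~\eqref{eq:tail} is unchanged when $g$ is replaced by $qD_qg$, so we may assume that $f,u\leq g$. Fix $\varepsilon>0$ and $m>1$, and put $Y=\{t;\ \Gamma g(t/m)>e^{\varepsilon m}g(t/m)\}$. Since $u\leq D_mg$, we have
\begin{equation}\label{eq:bad}
 \ell(u\one_Y)\leq m\,\ell\big(g\one_{\{\Gamma g>e^{\varepsilon m}g\}}\big).
\end{equation}
By~\eqref{eq:tail} this tends to $0$ as $m\to\infty$.

Let $t\notin Y$. Using $\Gamma f\leq\Gamma g$ and $\frac1m\log m-\int_{1/m}^1\log c\,dc=1-\frac1m$, we obtain
\begin{align*}
 \log\Gamma f(t)&=\frac1m\log\Gamma f(t/m)+\int_{1/m}^1\log f(ct)\,dc\\
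 &\leq1+\varepsilon+\frac1m\log\frac{g(t/m)}{m}+\int_{1/m}^1\log\big(cf(ct)\big)\,dc .
\end{align*}
Jensen's inequality then gives
\[
 u(t)\leq e^{1+\varepsilon}\Big(\frac{g(t/m)}{m^2}+\int_{1/m}^1cf(ct)\,dc\Big).
\]
For any partition $(c_i)$ of $[1/m,1]$, the last integral is at most $\sum_i(c_{i+1}-c_i)c_{i+1}f(c_it)$. We apply $\ell$, use $\ell(f(c_i\,\cdot))=\ell(f)/c_i$, and refine the partition. This yields
\[
 \ell(u)\leq\ell(u\one_Y)+e^{1+\varepsilon}\big(m^{-1}\ell(g)+\ell(f)\big).
\]
Let $m\to\infty$, using~\eqref{eq:bad}, and then let $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{thm:Carleman}
For a positive trace $\varphi$ on an ideal $\sJ$, the following are equivalent.
\begin{enumerate}
 \item[(i)] $\varphi$ is spectral.
 \item[(ii)] $\varphi(B)\leq e\,\varphi(A)$ for all positive $A,B\in\sJ$ such that $\mu(B)\leq\Gamma\mu(A)$.
 \item[(iii)] For every $A\in\sJ$, the trace $\varphi$ is bounded on $\{0\leq B\in\sJ;\ \mu(B)\leq\Gamma\mu(A)\}$.
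 \item[(iv)] $\varphi$ extends to a positive trace on $\hJ$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i), and let $A,B$ be as in (ii). Choose $g$ with $A,B\in\sL_g\subseteq\sJ$. By Theorem~\ref{thm:windows}, the restriction of $\varphi$ to $\sL_g$ agrees on sequences with a homogeneous functional. Lemmas~\ref{lem:tail} and~\ref{lem:Carleman} then give (ii). Clearly (ii) implies (iii).

For $X\geq0$ put $\overline\varphi(X)=\sup\{\varphi(B);\ B\in\sJ,\ 0\leq B\leq X\}$. By~\cite[Proposition~31]{SZ}, if $\overline\varphi$ is finite on the positive part of an ideal containing $\sJ$, then it defines a positive trace on that ideal. Condition (iii) gives this finiteness on $\hJ$, and so it implies (iv). Finally, (iv) implies (i) by Theorem~\ref{thm:spectral}.
\end{proof}

The constant $e$ cannot be lowered, since it is already optimal for the usual trace. We also obtain a formula for all the spectral positive traces on $\sL_g$.

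\begin{corollary}\label{cor:Lidskii}
For every $g$, the spectral normalized positive traces on $\sL_g$ are precisely the functionals $T\mapsto\omega(\av{\lambda(T)})$, where $\omega$ is a $\Gamma g$-limit.
\end{corollary}
\begin{proof}
If $\omega$ is a $\Gamma g$-limit, then $\varphi_\omega(T)=\omega(\av{\lambda(T)})$ by Proposition~\ref{prop:SZ} and Lemma~\ref{lem:averages}. So $\varphi_\omega$ is spectral. Conversely, a spectral normalized positive trace extends to a positive trace on $\sL_{\Gamma g}$ by Theorem~\ref{thm:Carleman}. By Proposition~\ref{prop:represent} it equals $\varphi_\omega$ for some $\Gamma g$-limit $\omega$.
\end{proof}

\section{Spectral Characterization of Strong Measurability}\label{sec:strong}
We now apply the preceding results to measurability. We assume that $\sL_g$ has a normalized positive trace. Otherwise there are no F{\o}lner sequences, and the statements of this section are vacuous.

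\begin{theorem}\label{thm:range}
Let $T\in\sL_g$. The values taken on $T$ by the normalized positive traces form the convex hull of the limit points of $\av{\sigma(T)}_{I_k}$, where $(I_k)$ runs over the $g$-F{\o}lner sequences. In particular, $T$ is strongly measurable with integral $c$ if and only if $\av{\sigma(T)}_{I_k}\to c$ along every $g$-F{\o}lner sequence.
\end{theorem}
\begin{proof}
Let $a$ be bounded on some $\sF_m^h$. Its limit points along $h$-F{\o}lner sequences form the compact set $\Lambda=\bigcap_m\overline{a(\sF_m^h)}$. The set of values $\omega(a)$, where $\omega$ is an $h$-limit, is convex and contains $\Lambda$. For every $z\in\C$ we have
\[
 \Re\big(z\,\omega(a)\big)\leq p_h\big(\Re(za)\big)=\max_{\zeta\in\Lambda}\Re(z\zeta).
\]
This set of values is therefore the convex hull of $\Lambda$. Take $h=g$ and apply Theorem~\ref{thm:windows}.
\end{proof}

It remains to decide when the eigenvalues of $T$ itself are enough. We set
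\[
 \fc(g):=\sup_{K\geq1}\ p_g\big(\av{\min(\Gamma g,Kg)}\big),
\]
so that~\eqref{eq:C} reads $\fc(g)\leq e$.

\begin{theorem}\label{thm:strong}
The following are equivalent.
\begin{enumerate}
 \item[(i)] $\fc(g)\leq e$.
 \item[(ii)] $\fc(g)<\infty$.
 \item[(iii)] Every positive trace on $\sL_g$ is spectral.
 \item[(iv)] An operator $T\in\sL_g$ is strongly measurable with integral $c$ if and only if $\av{\lambda(T)}_{I_k}\to c$ along every $\Gamma g$-F{\o}lner sequence.
 \item[(v)] Whether an operator of $\sL_g$ is strongly measurable depends only on its eigenvalue sequence.
 \item[(vi)] Every quasinilpotent operator in $\sL_g$ is strongly measurable.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(v)$\Rightarrow$(vi) are immediate.

Assume (ii). For every $g$-limit $\omega$ we have $\ell_\omega(g\one_{\{\Gamma g>Kg\}})\leq\fc(g)/K$, so $\ell_\omega$ satisfies~\eqref{eq:tail}. By Lemma~\ref{lem:Carleman} and Theorem~\ref{thm:Carleman} the trace $\varphi_\omega$ is spectral. This gives (iii). Next, (iii) implies (iv) by Corollary~\ref{cor:Lidskii} and the proof of Theorem~\ref{thm:range} with $h=\Gamma g$.

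Suppose now that (i) fails. We will show that (vi) fails. There are $K\geq1$, $b>e$ and a $g$-F{\o}lner sequence $I_k=[M_k,N_k)$, $k\geq1$, such that
\begin{equation}\label{eq:excess}
 \av{\min(\Gamma g,Kg)}_{I_k}\geq b\qquad\text{for all } k .
\end{equation}
We claim that $M_k\to\infty$. Otherwise $M_k=M$ along a subsequence. For $m>M$ we have $\int_0^Mg\leq Mg(M/m)=\op{o}(\int_{I_k}g)$. Then~\eqref{eq:Knopp} gives $\av{\Gamma g}_{I_k}\leq e+\op{o}(1)$, which contradicts~\eqref{eq:excess}.

We pass to a subsequence and define a sequence $y$ inductively, by lowering $g$ on every second window. For odd $k$, choose an integer $L_k>N_k$ such that $N_kg(L_k)\leq k^{-1}\int_{I_k}g$, and put $y=g(L_k)$ on $[M_k,L_k)$. Then select the next window so far out that
\[
 M_{k+1}>L_k\qquad\text{and}\qquad\int_0^{L_k}\log(g/y)\leq\frac{M_{k+1}}{k+1}.
\]
For even $k$ we only require $M_{k+1}>N_k$. Outside the intervals $[M_k,L_k)$ with $k$ odd, put $y=g$. The sequence $y$ is positive and non-increasing, and $\sL_y\subseteq\sL_g$. For odd $k$ we have $\av y_{I_k}\leq1/k$. For even $k$ we have $y=g$ and $\Gamma y\geq e^{-1/k}\Gamma g$ on $I_k$.

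Let $\omega_0$ and $\omega_1$ be ultrafilter limits along the even and the odd windows, respectively. Since $\ell_{\omega_1}(y)=0$, the trace $\varphi_{\omega_1}$ vanishes on $\sL_y$. On the other hand, by~\eqref{eq:excess},
\[
 \ell_{\omega_0}\big(\min(\Gamma y,Ky)\big)\geq b>e=e\,\ell_{\omega_0}(y).
\]
Lemmas~\ref{lem:tail} and~\ref{lem:Carleman}, applied with $y$ in place of $g$, show that there is a quasinilpotent operator $Q\in\sL_y$ with $\varphi_{\omega_0}(Q)\neq0$. As $\varphi_{\omega_1}(Q)=0$, the operator $Q$ is not strongly measurable in $\sL_g$.
\end{proof}

\begin{corollary}\label{cor:doubling}
Let $g$ be doubling and $T\in\sL_g$. The values taken on $T$ by the normalized positive traces form the convex hull of the limit points of
\[
 \frac{\sum_{M\leq j<N}\lambda_j(T)}{\sum_{M\leq j<N}g_j}\qquad\text{as}\qquad\frac{Mg_M+Ng_N}{\sum_{M\leq j<N}g_j}\longrightarrow0 .
\]
Thus $T$ is strongly measurable with integral $c$ if and only if the first ratio tends to $c$.
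\end{corollary}
\begin{proof}
There is $C$ such that $g(t/2)\leq Cg(t)$ for all $t$. Hence
\[
 \log\frac{\Gamma g(t)}{g(t)}=\int_0^1\log\frac{g(st)}{g(t)}\,ds\leq\sum_{k\geq1}k2^{-k}\log C=2\log C .
\]
So $\sL_{\Gamma g}=\sL_g$, and~\eqref{eq:Folner} reduces to $M_kg(M_k)+N_kg(N_k)=\op{o}(\int_{I_k}g)$. By Proposition~\ref{prop:SZ} and Lemma~\ref{lem:averages}, we may replace $\sigma(T)$ by $\lambda(T)$ in Theorem~\ref{thm:range}.
\end{proof}

\section{Examples}\label{sec:examples}
In this section we first recover the regularly varying case. We then show that geometric stability, condition~\eqref{eq:S} and condition~\eqref{eq:C} define three different classes of principal ideals, and that~\eqref{eq:C} can fail.

\subsection{Regular variation}\label{subsec:RV}
Let $g$ be non-summable and regularly varying of index $-1$. The numbers $v_n=\beta(g)_n$ satisfy $v_n\sim2^ng_{2^n}\log2$ and $v_{n+1}\sim v_n$. For $T\in\sL_g$ put $a_n=v_n^{-1}\beta(\lambda(T))_n-c$. Moving the endpoints of a F{\o}lner sequence to neighbouring integers $2^n-1$ changes the averages by $\op{o}(1)$. The criterion of Corollary~\ref{cor:doubling} thus becomes
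\[
 \frac{\sum_{n=p}^qv_na_n}{\sum_{n=p}^qv_n}\longrightarrow0\qquad\text{as}\qquad\frac{v_p+v_q}{\sum_{n=p}^qv_n}\longrightarrow0 .
\]
By Abel summation this holds for $a\in(1-S)\ell_\infty$. It then holds on the closure of that space, which consists of the sequences that almost converge to $0$.

Conversely, suppose that $\theta(a)\neq0$ for some Banach limit $\theta$. For each $k$ there are arbitrarily large $p$ such that the mean of $a$ over $[p,p+k]$ has modulus at least $|\theta(a)|/2$. On such intervals $v_n/v_p$ is as close to $1$ as we wish, so the criterion fails. We recover in this way~\cite[Theorem~5.3]{PT2}.

\subsection{Lacunary generators}
Let $0=n_0<n_1<\cdots$ be integers and let $\gamma_1>\gamma_2>\cdots>0$, with $n_{k+1}/n_k\to\infty$ and $\gamma_k/\gamma_{k+1}\to\infty$. Put $g=\gamma_k$ on $[n_{k-1},n_k)$. The non-spectral trace of~\cite{DK} lives on an ideal of this type. Sukochev--Zanin~\cite{SZ} gave a principal ideal that is not geometrically stable and on which all positive traces are spectral. Our criteria settle the whole lacunary family.

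\begin{proposition}\label{prop:lacunary}
For such a sequence $g$, the following hold.
\begin{enumerate}
 \item The ideal $\sL_g$ has normalized positive traces, and it has a non-spectral trace.
 \item The conditions of Theorem~\ref{thm:strong} hold if and only if $n_{k-1}\log(\gamma_{k-1}/\gamma_k)=\op{o}(n_k)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $R_k=\sum_{1\leq i<k}n_i\log(\gamma_i/\gamma_{i+1})$. Then $\Gamma g(t)=\gamma_ke^{R_k/t}$ on $[n_{k-1},n_k)$. Since $n_1+\cdots+n_k\sim n_k$, the condition in (2) is equivalent to $R_k=\op{o}(n_k)$.

Let $M_k=\lceil(n_{k-1}n_k)^{1/2}\rceil$ and $N_k=\lceil n_k(\gamma_k/\gamma_{k+1})^{1/2}\rceil$, and put $I_k=[M_k,N_k)$. Then $\int_{I_k}g\sim n_k\gamma_k$. For fixed $m$ and large $k$ we have $\partial_m^gI_k\leq M_k\gamma_k+N_k\gamma_{k+1}=\op{o}(n_k\gamma_k)$. So $(I_k)$ is a $g$-F{\o}lner sequence, and normalized positive traces exist.

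Fix $L>m\geq1$. In the definition of $\Phi_g(mn_{k-1})$, we treat separately the cases $s\leq n_{k-1}$, $n_{k-1}\leq s\leq Ln_{k-1}$ and $s\geq Ln_{k-1}$. For large $k$ this gives
\[
 \frac{\Phi_g(mn_{k-1})}{n_{k-1}\gamma_k}\geq\min\Big\{\frac{\gamma_{k-1}}{\gamma_k},\ \Big(\frac{\gamma_{k-1}}{\gamma_k}\Big)^{1/L},\ L-m\Big\}.
\]
As $L$ is arbitrary, the left-hand side tends to $\infty$. Hence~\eqref{eq:S} fails, and (1) follows from Corollary~\ref{cor:all}.

Suppose that $R_k\geq\varepsilon n_k$ for infinitely many $k$. The corresponding windows $I_k$ give $\fc(g)\geq\int_0^1\min(e^{\varepsilon/s},K)\,ds$ for every $K$. Thus $\fc(g)=\infty$.

Suppose instead that $R_k=\op{o}(n_k)$. Fix $\varepsilon>0$ and put $c=\varepsilon/\log K$. If $K$ is large, then every $t\in[n_{k-1},n_k)$ with $\Gamma g(t)>Kg(t)$ satisfies $t<cn_k$, and hence $g(t)=g(t/c)$. Therefore $\ell_\omega(g\one_{\{\Gamma g>Kg\}})\leq\ell_\omega(D_cg)=c$ for every $g$-limit $\omega$. This proves~\eqref{eq:tail}. By Lemma~\ref{lem:Carleman} and Theorem~\ref{thm:Carleman}, all positive traces are spectral.
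\end{proof}

\begin{example}\label{ex:p}
Take $n_k=k!$ and $\gamma_k=\exp(-k^p)$ for $k\geq1$, where $p>1$. Then
\[
 n_k^{-1}n_{k-1}\log(\gamma_{k-1}/\gamma_k)\sim p\,k^{p-2}.
\]
For $p<2$, strong measurability has an eigenvalue criterion, whereas hypermeasurability with a given integral has none. For $p\geq2$ neither has one. In that case there are a positive trace $\varphi$ on $\sL_g$ and bounded operators $A,B$ such that $AB,BA\in\sL_g$ and $\varphi(AB)\neq\varphi(BA)$.
\end{example}

\begin{example}
Let $g$ be lacunary as above, and put $f_j=(j+1)^{-2}g_j$. Letting $s\to\infty$ in the definition of $\Phi_f$ gives $\Phi_f(t)\leq\int_t^\infty f=\op{O}(tf(t))$ for $t\geq1$. For $t<1$ we have $\Phi_f(t)\leq tf(t)$. So every trace on $\sL_f$ is spectral. However, $\Gamma f(mn_{k-1})/f(n_{k-1})\to\infty$ for every $m$, and so $\sL_f$ is not geometrically stable. By~\cite[Theorem~1.3]{DK} it contains an operator $T$ with $\Diag(\lambda(T))\notin\sL_f$. In particular, it is not closed under logarithmic submajorization.
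\end{example}

\end{document}
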